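# A short proof of the exact Ore-type theorem for Hamilton cycles in oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Cheng, Dai, Ouyang and Wang proved that a sufficiently large oriented graph on $n$ vertices is Hamiltonian if $\deg^+(x)+\deg^-(y)\ge(3n-3)/4$ whenever $xy$ is not an edge. We give a short proof that quotes only Hall's marriage theorem and the existence of Euler tours. It includes a one-page proof of the Kühn–Osthus–Treglown theorem that dense robust outexpanders are Hamiltonian.

## 1. Introduction

An *oriented graph* is a digraph with no loops and no 2-cycles. We prove the following theorem.

**Theorem 1** (Chang, Cheng, Dai, Ouyang and Wang [1]). *There is an $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices satisfying*

$$\deg^+(x)+\deg^-(y)\ge \frac{3n-3}{4}\qquad\text{for all distinct }x,y\text{ with }xy\notin E(G) \tag{O}$$

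*has a Hamilton cycle.*

### Previous results

Kelly, Kühn and Osthus [6] proved this with $(3/4+o(1))n$ in place of $(3n-3)/4$. Keevash, Kühn and Osthus [5] found the exact minimum semidegree threshold $\lceil(3n-4)/8\rceil$. Kühn and Osthus [7] asked for the exact Ore-type bound. This was settled in [1], where the bound is also shown to be sharp.

The proof in [1] is the only one I know of. Its non-extremal case uses the regularity lemma, the blow-up lemma, a reservoir and two kinds of absorbers. It then treats two extremal cases separately, each through several rounds of vertex classification and a matching analysis.

Kühn, Osthus and Treglown [8] proved that robust outexpanders of linear minimum semidegree are Hamiltonian. Their proof and its simplification in [7] use the regularity lemma. Regularity-free proofs of stronger statements were given by Lo and Patel [9], using absorbers, and by DeBiasio [2], using containers and sorting networks. These results do not imply Theorem 1, because a graph satisfying (O) need not be a robust outexpander.

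### What is new

The contribution is the proof, which has two new ingredients.

1. **A short proof of the expander theorem** (Theorem 4). We start from an arbitrary cycle factor and merge its cycles along Euler tours. Nothing is set aside in advance.
2. **One induction in place of the exact extremal analysis** (Lemma 6). It applies to arbitrary vertex sets of suitable sizes, and it is the only step that needs the exact value $(3n-3)/4$.

If $G$ is not an expander, a degree count shows that it contains two bipartite expanders. We balance them with Lemma 6 and apply Theorem 4 to each. The proof uses no regularity lemma, blow-up lemma, absorber or reservoir, and it treats all extremal configurations together. As in [1], no explicit $n_0$ is given.

Several ideas are borrowed. The four-part partition in Section 3, and the degree counts on it, follow [4, 5, 6, 1]. Balancing the partition with a few exceptional edges comes from [5, 1]. Applying the expander theorem twice to a balanced partition is a device of Lo, Patel and Yıldız [10]. Step 1 in the proof of Theorem 4 is standard (see [9]), and the edge exchanges in that proof are related to the ladders of [9].

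### Conventions

Paths, walks and cycles are directed, and a path may be a single vertex. We write $\delta^0$ for the minimum of all indegrees and outdegrees. For vertex sets $X,Y$, **which may overlap**, $e(X,Y)$ is the number of edges $xy$ with $x\in X$ and $y\in Y$. We call these *$X$–$Y$ edges*.

General digraphs may have loops and 2-cycles. A *cycle factor* is a spanning collection of disjoint cycles. Equivalently, it is a permutation $v\mapsto v^+$ of the vertices such that every $vv^+$ is an edge. We write $S^+=\{v^+:v\in S\}$.

We use two classical theorems.

* **Hall.** A digraph has a cycle factor if $|N^+(X)|\ge|X|$ for every vertex set $X$.
* **Euler.** A connected directed multigraph in which each vertex has equal indegree and outdegree has a closed walk using every edge exactly once.

## 2. Expanders are Hamiltonian

**Lemma 2.** *Let $\mathcal P$ be a family of disjoint paths. Partition their last vertices into sets $S_1,\dots,S_r$ and their first vertices into sets $T_1,\dots,T_r$, with $|S_i|=|T_i|$ for all $i$. Form a multigraph on $\{1,\dots,r\}$ with one edge $i\to j$ for each path from $T_i$ to $S_j$. If this multigraph is connected, then the paths can be joined into a single cycle by adding edges from $\bigcup_i(S_i\times T_i)$.*

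*Proof.* Vertex $i$ has indegree $|S_i|$ and outdegree $|T_i|$. Join the paths in the order of an Euler tour. ∎

**Lemma 3** (Erdős [3]). *Fix positive integers $r,t$ and $\beta>0$, and let $m=|V|$ be large. Every $W\subseteq V^r$ with $|W|\ge\beta m^r$ contains a product $U_1\times\dots\times U_r$ with $|U_i|=t$ for all $i$.*

*Proof.* For each coordinate choose $t$ elements of $V$, all uniformly and independently. Let $E_i$ be the event that $W$ contains every tuple that uses a chosen element in each of the coordinates $1,\dots,i$ and the first chosen element in each other coordinate. Then $\Pr(E_0)\ge\beta$.

Given the choices outside coordinate $i$, the event $E_i$ is the intersection of $t$ independent copies of $E_{i-1}$. By convexity, $\Pr(E_i)\ge\Pr(E_{i-1})^t$. Hence $\Pr(E_r)\ge\beta^{t^r}$, whereas the probability that two choices coincide is $O(1/m)$. ∎

The next statement is the theorem of [8], with robust expansion expressed by counting edges.

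**Theorem 4.** *Fix $\gamma,\nu>0$ and let $m$ be large. Let $\Gamma$ be a digraph on $m$ vertices with $\delta^0(\Gamma)\ge2\gamma m$, and suppose that*

$$e(X,Y)\ge\nu m^2\qquad\text{whenever } |X|+|Y|=m\text{ and }|X|,|Y|\ge\gamma m. \tag{1}$$

*Then $\Gamma$ has a Hamilton cycle.*

*Proof.* Write $V=V(\Gamma)$ and put

$$\varepsilon=\min\{\gamma,\nu/2\},\qquad \ell=\lceil1/\varepsilon\rceil,\qquad \eta=\varepsilon^{\ell-1}/\ell^2 .$$

First, $\Gamma$ has a cycle factor. Otherwise Hall's theorem gives a set $X$ with $|N^+(X)|<|X|$. The degree bound forces $2\gamma m\le|X|\le(1-2\gamma)m$. Any set $Y$ of $m-|X|$ vertices outside $N^+(X)$ then violates (1).

For a cycle factor $F$, let $H_F$ be the digraph on $V$ in which $uv$ is an edge if and only if $uv^+\in E(\Gamma)$. Since $v\mapsto v^+$ is a permutation, $H_F$ satisfies the same hypotheses as $\Gamma$.

**Step 1.** *For all $u,v\in V$, possibly equal, $H_F$ has at least $(\varepsilon m)^{\ell-1}$ walks of length $\ell$ from $u$ to $v$.*

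Work in $H_F$. Let $R_1=N^+(u)$, and let $R_{i+1}$ be the set of vertices with at least $\varepsilon m$ inneighbours in $R_i$. Every vertex of $R_i$ is the end of at least $(\varepsilon m)^{i-1}$ walks of length $i$ from $u$. It therefore suffices to show that $R_\ell=V$.

If $|R_i|>(1-\gamma)m$, then $R_{i+1}=V$ by the degree bound. If $\gamma m\le|R_i|\le(1-\gamma)m$, then $|R_{i+1}|\ge|R_i|+\varepsilon m$. Indeed, otherwise some set $Y$ of size $m-|R_i|$ has fewer than $\varepsilon m$ vertices in $R_{i+1}$. This gives $e(R_i,Y)<2\varepsilon m^2$, contrary to (1). As $|R_1|\ge2\gamma m$, it follows that $R_\ell=V$.

**Step 2.** *If every cycle of $F$ has at most $(1-\eta)m$ vertices, then some two or more cycles of $F$ can be replaced by a single cycle of $\Gamma$ on the same vertices.*

At least $\eta m^2$ ordered pairs of vertices lie on different cycles of $F$. Put $r=2\ell$. By Step 1, at least $\eta\varepsilon^{r-2}m^r$ closed walks $(v_1,\dots,v_r)$ of $H_F$ meet more than one cycle of $F$. By Lemma 3, there are sets $U_1,\dots,U_r$ of size $3r$ whose product consists of such walks.

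List the vertices cycle by cycle, following the order of each cycle of $F$. Read the list until three vertices of some $U_i$ have appeared, and call this triple $S_i$. Discard the index $i$ and the part of the list already read, and repeat. Each round removes at most three vertices from each remaining $U_j$. We therefore obtain triples $S_i\subseteq U_i$, for all $i$, that lie in pairwise disjoint intervals of the list.

Let $S=\bigcup_iS_i$ and $T_i=S_{i+1}^+$, with indices modulo $r$. By the definition of $H_F$, every pair in $S_i\times T_i$ is an edge of $\Gamma$. Delete from $F$ the edges $vv^+$ with $v\in S$. At least two cycles meet $S$, and these cycles break into paths. The last vertices of the paths form $S$, and their first vertices form $S^+$.

For each $i$, one of these paths goes from $S_i^+=T_{i-1}$ to $S_i$. To see this, let $x,y,z$ be the vertices of $S_i$ in list order.

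* If $x,y$ lie on the same cycle, the path starting at $x^+$ ends at $y$.
* If $y,z$ lie on the same cycle, the path starting at $y^+$ ends at $z$.
* Otherwise $y$ is the only vertex of $S$ on its cycle, and the path starting at $y^+$ ends at $y$.

The multigraph of Lemma 2 is thus connected, and that lemma gives the required cycle.

**Step 3.** Let $Z$ be a longest cycle occurring in any cycle factor, and let $F$ be a factor containing it. Repeated use of Step 2 shows that $|Z|>(1-\eta)m$. Suppose that some vertex $u$ is not on $Z$.

Among the sequences $(v_1,\dots,v_{\ell-1})\in V^{\ell-1}$, at most $(\ell-1)\eta m^{\ell-1}$ have a term outside $Z$. At most $\binom{\ell-1}{2}(2\eta m+1)m^{\ell-2}$ have two terms at distance less than $\eta m$ along $Z$. For large $m$, these two bounds sum to less than $\ell^2\eta m^{\ell-1}=(\varepsilon m)^{\ell-1}$. By Step 1, $H_F$ has a closed walk

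$$u=v_0,\ v_1,\ \dots,\ v_{\ell-1},\ v_\ell=u$$

whose inner vertices lie on $Z$ at pairwise distance at least $\eta m$.

Replace $v_iv_i^+$ by $v_iv_{i+1}^+$ for $0\le i<\ell$. This gives a cycle factor $F'$ of $\Gamma$. The cycle $Z$ has been cut into segments of at least $\eta m$ vertices each. These segments survive in $F'$, and $u$ is followed by one of them. So every vertex of $V(Z)\cup\{u\}$ lies on a cycle of $F'$ with at least $\eta m$ vertices.

Starting from $F'$, apply Step 2 until some cycle $Z'$ has more than $(1-\eta)m$ vertices. The complement of $V(Z')$ has fewer than $\eta m$ vertices and is a union of vertex sets of cycles of $F'$. Hence $Z'$ contains $V(Z)\cup\{u\}$, contrary to the choice of $Z$. ∎

## 3. Consequences of the degree condition

From now on, $G$ is an oriented graph satisfying (O), with vertex set $V$ of size $n$. Reversing all edges preserves (O). We often use the fact that a nonempty set $U$ spans at most $\binom{|U|}2$ edges. In particular, some vertex of $U$ has at most $(|U|-1)/2$ inneighbours in $U$.

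**Lemma 5.** *If $n\ge2$, then $\delta^0(G)>n/6$.*

*Proof.* Let $x$ have outdegree $t<n-1$, and let $U=V\setminus(N^+(x)\cup\{x\})$. Some $y\in U$ has $\deg^-(y)\le(n-t-2)/2+t$. Applying (O) to $(x,y)$ gives $t\ge(n+1)/6$. Indegrees are symmetric. ∎

For a pair $(X,Y)$ of subsets of $V$, write

$$A=Y\setminus X,\qquad B=X\cap Y,\qquad C=X\setminus Y,\qquad D=V\setminus(X\cup Y),$$

and let $a,b,c,d$ be the sizes of these sets. Then $a+b+c+d=n$ and $b-d=|X|+|Y|-n$. Reversing all edges and exchanging $X$ with $Y$ exchanges $A$ with $C$. This is the symmetry used below.

### The exact step

**Lemma 6.** *Let $|X|+|Y|=n+k$ with $k\ge0$, and suppose that $b\ge50k$ and $\max\{a,c\}\ge50k$. Then $V$ can be partitioned into paths that have exactly $k$ edges in total, all of them $X$–$Y$ edges.*

*Proof.* We use induction on $k$. The case $k=0$ is trivial, so let $k\ge1$ and put $j=k-1$.

Suppose that some $x\in X$ has at least $k$ outneighbours in $Y$. Removing $x$ from $X$ lowers each of $a,b,c$ by at most one. By induction applied to $(X\setminus\{x\},Y)$, we get a partition into $n-k+1$ paths, one of which ends at $x$. The other $n-k$ paths start at all but $k-1$ of the vertices of $V\setminus\{x\}$. So one of them starts at an outneighbour $y\in Y$ of $x$, and adding $xy$ completes the proof. The same argument applies if some vertex of $Y$ has at least $k$ inneighbours in $X$.

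We may now assume that every vertex sends at most $j$ and receives at most $j$ of the $X$–$Y$ edges. We may also assume that no $k$ of these edges are pairwise disjoint. The at most $2j$ ends of a maximal disjoint family then meet all $X$–$Y$ edges, so

$$e(X,Y)\le4j^2 .$$

We derive a contradiction. By symmetry, assume $c\ge50k$. Averaging over $C$ gives a vertex $x\in C$ with

$$\deg^+(x)\le\frac{c-1}2+d+\frac{4j^2}{c}\le\frac{c-1}2+d+\frac j{12}.$$

Choose $z\in Y$ with at most $a/2$ inneighbours in $A$. If $A$ is empty, any $z\in Y$ will do. Then

$$\deg^-(z)\le\frac a2+d+j .$$

At least $b-2j-1\ge48k$ vertices $y\in B\setminus\{z\}$ satisfy $xy,yz\notin E(G)$. Since $B$ spans at most $4j^2$ edges, one of them has at most $8j^2/(48k)\le j/6$ neighbours in $B$. For this $y$,

$$\deg^-(y)+\deg^+(y)\le n-b+\frac j6 .$$

Add the three bounds, and apply (O) to $(x,y)$ and $(y,z)$. Since $b-d=k$, we have $(a+c)/2+2d+n-b=3(n-k)/2$. Therefore

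$$\frac{3n-3}2\le\frac{3(n-k)}2-\frac12+\frac{5j}4=\frac{3n-4}2-\frac j4,$$

a contradiction. ∎

### Sparse pairs

Now let $G$ run through a sequence of oriented graphs satisfying (O), with $n\to\infty$. Asymptotic notation refers to this sequence, and *almost all* means all but $o(n)$. Call $(X,Y)$ a *sparse pair* if

$$|X|,|Y|=\Omega(n),\qquad |X|+|Y|=n+o(n),\qquad e(X,Y)=o(n^2).$$

**Lemma 7.** *Let $(X,Y)$ be a sparse pair. After passing to a subsequence, the following hold.*

**(i)** *Both $b$ and $d$ equal $n/4+o(n)$.*

**(ii)** *Almost all vertices of $X$ have outdegree $|X|/2+n/8+o(n)$. Almost all vertices of $Y$ have indegree $|Y|/2+n/8+o(n)$.*

**(iii)** *Almost all vertices outside $Y$ have at least $n/12$ inneighbours in $X$. Almost all vertices outside $X$ have at least $n/12$ outneighbours in $Y$.*

*Proof.* Pass to a subsequence on which each of $a,b,c$ is either $o(n)$ or $\Omega(n)$. Note that $d=b+o(n)$.

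Choose a positive integer $s=o(n)$ with $s^2-s>e(X,Y)$. Let $p$ be the $s$-th smallest outdegree of a vertex of $X$, and let $q$ be the $s$-th smallest indegree of a vertex of $Y$. Any $s$ vertices of $X$ and any $s$ vertices of $Y$ include a pair to which (O) applies. Hence $p+q\ge(3n-3)/4$.

Almost all vertices of $X$ have outdegree at least $p$, and almost all vertices of $Y$ have indegree at least $q$. Since $G$ is oriented and $e(X,Y)=o(n^2)$, the following inequalities hold up to additive errors $o(n^2)$:

$$
\begin{aligned}
cp&\le\sum_{v\in C}\deg^+(v)\le c^2/2+e(C,D)\le c\,(c/2+d),\\
aq&\le\sum_{v\in A}\deg^-(v)\le a^2/2+e(D,A)\le a\,(a/2+d),\\
b(p+q)&\le\sum_{v\in B}\bigl(\deg^+(v)+\deg^-(v)\bigr)\le e(B,C)+b(a+d)\le b\,(n-b).
\end{aligned}\tag{2}
$$

If $c=\Omega(n)$, the first line gives $p\le c/2+d+o(n)$. This bound also holds if $c=o(n)$, because the average outdegree over $X$ is at most $c+d+o(n)$. Symmetrically, $q\le a/2+d+o(n)$. If $b=\Omega(n)$, the third line gives $b\le n/4+o(n)$, and otherwise this bound is trivial. Thus

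$$\frac{3n-3}{4}\le p+q\le\frac{a+c}2+2d+o(n)=\frac n2+b+o(n)\le\frac{3n}4+o(n).$$

All these bounds are therefore tight up to $o(n)$. This proves (i) and gives

$$p=\frac c2+d+o(n)=\frac{|X|}2+\frac n8+o(n),\qquad q=\frac a2+d+o(n),\qquad p+q=n-b+o(n).$$

Consequently every inequality in (2) is an equality up to $o(n^2)$.

By the first and third lines of (2), the average outdegree over $X=B\cup C$ is $p+o(n)$. Almost all of these outdegrees are at least $p$, so almost all equal $p+o(n)$. With symmetry, this proves (ii).

Equality in (2) also shows that only $o(n^2)$ of the possible $B$–$C$, $C$–$D$ and $D$–$A$ edges are missing. So almost every vertex of $C$ has $n/4-o(n)$ inneighbours in $B\subseteq X$. Also, almost every $y\in D$ has $c-o(n)$ inneighbours in $C$ and, as $G$ is oriented, only $o(n)$ inneighbours in $A$.

Suppose that such a vertex $y$ has fewer than $n/12$ inneighbours in $X$. Then $c\le n/12+o(n)$ and

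$$\deg^-(y)\le n/12+d+o(n)=n/3+o(n).$$

Since $|X|\ge n/4-o(n)$, part (ii) gives a vertex $x\in X$ with $xy\notin E(G)$ and

$$\deg^+(x)=c/2+n/4+o(n)\le7n/24+o(n).$$

These two degrees sum to at most $5n/8+o(n)$, contrary to (O). As $V\setminus Y=C\cup D$, this proves the first half of (iii). The second half is symmetric. ∎

## 4. Proof of Theorem 1

Suppose that the theorem is false, and let $G$ run through a sequence of counterexamples with $n\to\infty$. We pass to subsequences whenever needed.

By Lemma 5, $G$ satisfies the degree hypothesis of Theorem 4 with $\gamma=1/12$. Since $G$ is not Hamiltonian, (1) must eventually fail for every fixed $\nu>0$. Hence $G$ has a sparse pair $(X,Y)$. Put

$$S_1=X,\qquad T_1=V\setminus Y,\qquad S_2=V\setminus X,\qquad T_2=Y .$$

We will change each of these sets by $o(n)$ vertices, and then find a Hamilton cycle that consists mostly of $S_1$–$T_1$ and $S_2$–$T_2$ edges.

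**Securing the minimum degrees.** For $i=1,2$, almost every vertex of $S_i$ has at least $n/12$ outneighbours in $T_i$, and almost every vertex of $T_i$ has at least $n/12$ inneighbours in $S_i$. For $S_1$ and $T_2$ this follows from Lemma 5 and $e(X,Y)=o(n^2)$. For $T_1$ and $S_2$ it is Lemma 7(iii).

Simultaneously move each exceptional vertex of $S_i$ to $S_{3-i}$, and each exceptional vertex of $T_i$ to $T_{3-i}$. By Lemma 5, a moved vertex had at least $n/12$ neighbours of the kind required in its new position. Only $o(n)$ vertices move, so for $i=1,2$ we now have:

$$
\begin{gathered}
\text{every vertex of }S_i\text{ has at least }n/12-o(n)\text{ outneighbours in }T_i,\\
\text{every vertex of }T_i\text{ has at least }n/12-o(n)\text{ inneighbours in }S_i.
\end{gathered}\tag{3}
$$

**Balancing.** Both $\{S_1,S_2\}$ and $\{T_1,T_2\}$ are partitions of $V$. Choose $h\in\{1,2\}$ with $k:=|S_h|-|T_h|\ge0$. Then $k=o(n)$ and $|S_h|+|T_{3-h}|=n+k$.

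Up to $o(n)$ vertices, the intersection of $S_h$ and $T_{3-h}$ is $B$ or $D$, and their symmetric difference is $A\cup C$. By Lemma 7(i), the intersection and the symmetric difference have sizes $n/4+o(n)$ and $n/2+o(n)$. So Lemma 6 applies to $(S_h,T_{3-h})$. It gives a partition $\mathcal P$ of $V$ into paths of $G$ with exactly $k$ edges in total, all going from $S_h$ to $T_{3-h}$.

Remove the $k$ tails of these edges from $S_h$ and their $k$ heads from $T_{3-h}$. Now $|S_i|=|T_i|$ for both $i$, and (3) still holds. The sets $S_1,S_2$ partition the last vertices of the paths in $\mathcal P$, and $T_1,T_2$ partition their first vertices.

The set $S_1\cap T_2$ contains almost all of $B$, so it is nonempty. Each of its vertices is a one-vertex path from $T_2$ to $S_1$. By Lemma 2, we can therefore join the paths of $\mathcal P$ into a single cycle $Z$ on $V$ using pairs from $(S_1\times T_1)\cup(S_2\times T_2)$. These pairs need not be edges of $G$.

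**Replacing the added pairs by edges of $G$.** Do the following for $i=1$ and then for $i=2$.

Delete from the current cycle $Z$ all edges whose tail is in $S_i$. This leaves $m=|S_i|=\Omega(n)$ paths, whose last vertices form $S_i$ and whose first vertices form $T_i$. Let $\Gamma$ be the digraph whose vertices are these paths, with an edge $PQ$ whenever $G$ has an edge from the last vertex of $P$ to the first vertex of $Q$. Loops are allowed. By (3), $\delta^0(\Gamma)\ge m/13$.

We claim that $\Gamma$ is Hamiltonian for all large $n$. If not, Theorem 4 with $\gamma=1/26$ gives, along a subsequence, sets $S'\subseteq S_i$ and $T'\subseteq T_i$ with

$$|S'|,|T'|\ge m/26,\qquad |S'|+|T'|=m,\qquad e(S',T')=o(n^2).$$

* If $i=1$, then $m=|X|+o(n)$ and $(S',Y\cup T')$ is a sparse pair. Apply Lemma 7(ii) to this pair and to $(X,Y)$. Almost every vertex of $S'$ has outdegree equal to both $|S'|/2+n/8+o(n)$ and $|X|/2+n/8+o(n)$. Thus $|S'|=m+o(n)$, contradicting $|T'|\ge m/26$.
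* If $i=2$, then $m=|Y|+o(n)$ and $(X\cup S',T')$ is a sparse pair. Comparing indegrees in $T'$ in the same way gives $|T'|=m+o(n)$, contradicting $|S'|\ge m/26$.

This proves the claim. Rejoin the paths along a Hamilton cycle of $\Gamma$, and call the resulting cycle $Z$ again. Its edges with tail in $S_i$ now belong to $G$, and its other edges are unchanged.

After both rounds, $Z$ is a Hamilton cycle of $G$. This contradiction proves Theorem 1. ∎

**Remark.** The same proof gives the theorem of [5] that a large oriented graph with $\delta^0\ge(3n-4)/8$ is Hamiltonian. Here (O) holds with $(3n-4)/4$ on the right. Lemma 5 is immediate, and the proof of Lemma 7 is unaffected. Lemma 7 now forces $a,c=n/4+o(n)$, so Lemma 6 is needed only when $a,b,c\ge50k$. In that case we can choose $z\in A$ with at most $(a-1)/2$ inneighbours in $A$. The last inequality in the proof of Lemma 6 becomes $(3n-4)/2\le(3n-5)/2-j/4$, which is again a contradiction.
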